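# A short proof that the CR Paneitz operator on a non-embeddable torus has infinitely many negative eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Takeuchi proved that the CR Paneitz operator of a non-embeddable $\mathbb T^2$-invariant CR three-torus has infinitely many negative eigenvalues, provided its Tanaka–Webster curvature is positive. We give an elementary proof that uses one explicit test function in each Fourier mode. The curvature hypothesis is not needed, which answers a question of theirs.

## 1. Introduction

Let $\alpha,\beta\colon\mathbb R\to\mathbb C$ be smooth and $L$-periodic, with $(\operatorname{Im}\alpha)^2+(\operatorname{Im}\beta)^2=1$. Write
$$
(\operatorname{Im}\alpha,\operatorname{Im}\beta)=(\sin t,\cos t),\qquad \kappa=t',
$$
where $t=t(s)$ is smooth. Then $\kappa$ is the curvature of the plane curve
$$
\gamma(s)=\int_0^s(-\operatorname{Im}\alpha,\operatorname{Im}\beta).
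$$
We assume throughout that $\kappa>0$. Thus $t(s+L)=t(s)+2\pi k$ for an integer $k\ge1$.

On $M=(\mathbb R/L\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)^2$, consider the CR structure $T^{1,0}M=\mathbb CZ$ and the contact form $\theta$ given by
$$
Z=\partial_s+\alpha\,\partial_x+\beta\,\partial_y,\qquad
\theta=\cos t\,(dx-\operatorname{Re}\alpha\,ds)-\sin t\,(dy-\operatorname{Re}\beta\,ds).
$$
Let $P$ be the CR Paneitz operator of $(M,T^{1,0}M,\theta)$, and put
$$
A=\exp\Big(-i\int_0^L\bar\alpha\,ds\Big),\qquad B=\exp\Big(-i\int_0^L\bar\beta\,ds\Big).
$$

**Theorem.** *If $(A,B)\ne(1,1)$ or $\gamma$ is not simple, then $P$ has infinitely many negative eigenvalues.*

### Previous results

The hypothesis of the Theorem says exactly that $M$ is not embeddable (Barrett [1]; see also [5]). Takeuchi proved that $P\ge0$ on closed embeddable strictly pseudoconvex CR three-manifolds [7], so the hypothesis is necessary. He also proved that $P$ has infinitely many negative eigenvalues on the Rossi spheres [8], and that $P$ is always bounded below [9].

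Ho and Takeuchi [5, Theorem 1.1] proved the Theorem under the additional assumption
$$
\kappa^4-\kappa\kappa''+(\kappa')^2>0. \tag{$*$}
$$
Theirs is the only earlier proof I know. It has four steps.

1. Barrett's criterion shows that $M$ is not embeddable.
2. Closed range of the Kohn Laplacian implies embeddability [2, 6]. Hence the Kohn Laplacian has small positive eigenvalues in infinitely many Fourier modes.
3. A computation shows that $(*)$ means positive Tanaka–Webster curvature.
4. The Bochner-type inequality of Chanillo, Chiu and Yang [3] then shows that the corresponding eigenfunctions have negative Paneitz energy.

### What is new

The proof below uses none of these four steps. In each nonzero Fourier mode we write down a function made of two hyperbolic sines. Its energy is zero because its energy density is an exact derivative. If $P$ were non-negative on that mode, the function would minimize the energy and would therefore be smooth. Its second derivative shows that this forces $k=1$ and $A^mB^n=1$, where $(m,n)$ is the mode.

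The argument removes $(*)$, and so answers the first problem in the concluding section of [5]. It also names explicit modes that carry a negative eigenvalue.

Separation into Fourier modes is used in [4, 5]. The use of a non-smooth function of zero energy is modelled on the classical broken Jacobi field argument, which shows that a geodesic does not minimize past a conjugate point.

The proof occupies Sections 2 and 3. The appendix is optional.

## 2. The operator on a Fourier mode

We recall the definition of $P$, in the conventions of [5]. Take a coframe with $d\theta=ih\,\theta^1\wedge\theta^{\bar1}$. The Tanaka–Webster connection form $\omega$ and the torsion are determined by
$$
d\theta^1=\theta^1\wedge\omega+A^1{}_{\bar1}\,\theta\wedge\theta^{\bar1},\qquad \omega+\bar\omega=d\log h.
$$
With indices raised and lowered by $h$,
$$
Pu=\big(u_{\bar1}{}^{\bar1}{}_{1}+iA_{11}u^1\big)_{,}{}^{1}.
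$$

Put $\nu=\sin t\,(dx-\operatorname{Re}\alpha\,ds)+\cos t\,(dy-\operatorname{Re}\beta\,ds)$. Then $d\theta=-\kappa\,ds\wedge\nu$ and $d\nu=\kappa\,ds\wedge\theta$. The form $\theta^1=\frac12(ds-i\nu)$ satisfies $\theta^1(Z)=1$, $\theta^1(\bar Z)=0$, and
$$
d\theta=2i\kappa\,\theta^1\wedge\theta^{\bar1},\qquad
d\theta^1=\tfrac{i\kappa}{2}\,\theta\wedge(\theta^1+\theta^{\bar1}).
$$
We read off
$$
h=2\kappa,\qquad \omega=\tfrac{\kappa'}{\kappa}\,\theta^1-\tfrac{i\kappa}{2}\,\theta,\qquad A^1{}_{\bar1}=\tfrac{i\kappa}{2}.
$$
Since $\omega(\bar Z)=0$, no connection terms appear in $P$. Explicitly, $u_{\bar1}{}^{\bar1}=(2\kappa)^{-1}Z\bar Zu$ and $iA_{11}u^1=\frac\kappa2\bar Zu$, and the outer derivative is $(2\kappa)^{-1}\bar Z$. Therefore
$$
4\kappa\,Pu=\bar ZZ\big(\kappa^{-1}Z\bar Zu\big)+\bar Z\big(\kappa\bar Zu\big). \tag{1}
$$

Fix $(m,n)\in\mathbb Z^2\setminus\{(0,0)\}$. Define real functions $\psi,\phi,p,q$ of $s$ by
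$$
\psi+i\phi=\int_0^s(m\alpha+n\beta),\qquad p=m\sin t+n\cos t,\qquad q=m\cos t-n\sin t.
$$
Then
$$
\phi'=p,\qquad p'=\kappa q,\qquad q'=-\kappa p,\qquad A^mB^n=e^{-\phi(L)-i\psi(L)}. \tag{2}
$$
The *mode* $(m,n)$ consists of the functions $u=g(s)\,e^{i(mx+ny-\psi(s))}$ on $M$. Periodicity of $u$ means that
$$
g(s+L)=e^{i\psi(L)}g(s). \tag{3}
$$

We identify $u$ with $g$. Then $Z$ acts as $\partial_s-p$ and $\bar Z$ acts as $\partial_s+p$. Writing $Dg=g''-p^2g$, we get $\bar ZZ=D-\kappa q$ and $Z\bar Z=D+\kappa q$. By (2), the two terms on the right of (1) are
$$
D(\kappa^{-1}Dg)-2\kappa pg'-(\kappa p)'g-\kappa q^2g
\qquad\text{and}\qquad
(\kappa g')'+2\kappa pg'+(\kappa p)'g+\kappa p^2g.
$$
Adding them gives
$$
4\kappa\,Pg=D(\kappa^{-1}Dg)+(\kappa g')'+\kappa(p^2-q^2)g. \tag{4}
$$
The associated quadratic form is
$$
E(g)=\int\Big(\kappa^{-1}|Dg|^2-\kappa|g'|^2+\kappa(p^2-q^2)|g|^2\Big)\,ds, \tag{5}
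$$
where the integral is over any interval of length $L$.

So, on each mode, $P$ is a fourth-order ordinary differential operator on a circle. It has smooth coefficients and positive leading coefficient, and it is symmetric for the measure $\kappa\,ds$. We use the standard Rayleigh principle for such operators:

> On the mode $(m,n)$, $P$ has a lowest eigenvalue $\lambda_{m,n}$. It is the minimum of $E(g)\big/\big(4\int\kappa|g|^2ds\big)$ over nonzero $g\in H^2_{\rm loc}(\mathbb R)$ satisfying (3). Every minimizer is a smooth eigenfunction.

## 3. The test function

**Proposition.** *Let $(m,n)\ne(0,0)$. Then $\lambda_{m,n}<0$ unless $k=1$ and $A^mB^n=1$.*

*Proof.* The function $p=m\sin t+n\cos t$ vanishes once each time $t$ increases by $\pi$, and $q\ne0$ at its zeros. Let $a<b<c$ be three consecutive zeros of $p$. Then $t(c)=t(a)+2\pi$, so $c\le a+L$, with equality only if $k=1$.

Since $\phi'=p$, the function $\phi$ is strictly monotone on $[a,b]$ and on $[b,c]$. We may therefore define
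$$
g(s)=
\begin{cases}
\dfrac{\sinh(\phi(s)-\phi(a))}{\sinh(\phi(b)-\phi(a))}, & a\le s\le b,\\[3mm]
\dfrac{\sinh(\phi(s)-\phi(c))}{\sinh(\phi(b)-\phi(c))}, & b\le s\le c,\\[3mm]
0, & c\le s\le a+L,
\end{cases}
$$
and extend it by (3) to a continuous function on $\mathbb R$.

*The energy of $g$ is zero.* On each of the first two intervals, $g=C\sinh(\phi-\phi_0)$ with real constants $C\neq0$ and $\phi_0$. By (2),
$$
g'=Cp\cosh(\phi-\phi_0),\qquad Dg=g''-p^2g=C\kappa q\cosh(\phi-\phi_0). \tag{6}
$$
In particular $g'$ vanishes at $a$, $b$ and $c$. So $g$ is $C^1$ and piecewise smooth, and hence lies in $H^2_{\rm loc}$. Since $\cosh^2-\sinh^2=1$, the integrand of (5) on each of the two intervals is
$$
C^2\kappa\,(q^2-p^2)=C^2\,(pq)'.
$$
As $p$ vanishes at their endpoints, $E(g)=0$.

*Smoothness of $g$ forces $k=1$ and $A^mB^n=1$.* Suppose that $\lambda_{m,n}\ge0$. Then $g$ is a minimizer, so it is smooth. We compare the one-sided values of $g''$ given by (6).

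- We have $g''(c-)\ne0$, so $g$ cannot vanish on an interval starting at $c$. Hence $c=a+L$ and $k=1$.
- The equality $g''(b-)=g''(b+)$ reads $\coth(\phi(b)-\phi(a))=\coth(\phi(b)-\phi(c))$. Hence $\phi(c)=\phi(a)$, that is, $\phi(L)=0$.
- The two pieces now have the same constants, so $g''(c-)=g''(a+)\ne0$. But (3) gives $g''(c+)=e^{i\psi(L)}g''(a+)$. Hence $e^{i\psi(L)}=1$.

By (2), $A^mB^n=1$. ∎

*Proof of the Theorem.* If $(A,B)\ne(1,1)$, then $\{(m,n):A^mB^n=1\}$ is a proper subgroup of $\mathbb Z^2$, so its complement is infinite.

If $A=B=1$, then $\gamma$ is $L$-periodic, because $\gamma(L)=(\log|A|,-\log|B|)=0$. Since it is not simple, one period of $\gamma$ splits into two closed loops. Along each loop $t$ increases by more than $\pi$. Otherwise we would have $|t-t_0|\le\pi/2$ on the loop for some constant $t_0$, and integrating over the loop would give
$$
0=\int\gamma'\cdot(-\sin t_0,\cos t_0)\,ds=\int\cos(t-t_0)\,ds>0.
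$$
Hence $k\ge2$.

In both cases the Proposition gives, in infinitely many modes, a smooth eigenfunction of $P$ with negative eigenvalue. Different modes are orthogonal, so $P$ has infinitely many negative eigenvalues. ∎

**Remark on multiplicity.** Like the proof in [5], this argument counts eigenvalues with multiplicity. On any closed pseudo-Hermitian three-manifold, every nonzero eigenvalue of $P$ has finite multiplicity [8, Theorem 1.2]. So infinitely many of the negative eigenvalues are distinct. For readers who prefer not to quote [8], the appendix proves distinctness directly.

## Appendix. A direct proof of distinctness

We show that the negative eigenvalues found above accumulate at $0$. Under $(*)$, this was deduced in [9] from the Heisenberg calculus.

By Section 3, we can choose $(m,n)\in\{(1,0),(0,1)\}$ so that $\lambda_N:=\lambda_{Nm,Nn}<0$ for infinitely many positive integers $N$. We consider only these $N$. Let $p,q,\phi$ refer to $(m,n)$, so that $p^2+q^2=1$. In the mode $(Nm,Nn)$ they are replaced by $Np,Nq,N\phi$. Write $\langle f,g\rangle=\int\kappa f\bar g\,ds$, and let $g_N$ be an eigenfunction for $\lambda_N$ with $\langle g_N,g_N\rangle=1$.

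**Step 1: an energy bound.** Put $K=\max\kappa$ and
$$
X=\int\big(|g_N'|^2+N^2p^2|g_N|^2\big)\,ds=-\int\big(g_N''-N^2p^2g_N\big)\bar g_N\,ds.
$$
The Cauchy–Schwarz inequality and $E(g_N)<0$ give
$$
X^2\le\int\kappa^{-1}\big|g_N''-N^2p^2g_N\big|^2ds\le KX+N^2.
$$
Hence $X\le N+K$.

**Step 2: rescaling.** Divide a period into closed intervals $I_j$, each containing exactly one zero $s_j$ of $p$, in its interior. Put $\kappa_j=\kappa(s_j)=|p'(s_j)|$. There is $\delta>0$ such that $|p(s)|\ge\delta|s-s_j|$ on $I_j$. Define
$$
G_{N,j}(r)=N^{-1/4}g_N\big(s_j+r/\sqrt N\big)\quad\text{on } J_{N,j}=\sqrt N\,(I_j-s_j),
$$
and set $G_{N,j}=0$ elsewhere. Step 1 becomes
$$
\sum_j\int_{J_{N,j}}\Big(|G_{N,j}'|^2+N\,p\big(s_j+r/\sqrt N\big)^2|G_{N,j}|^2\Big)\,dr\le1+\frac KN.
$$
For large $N$, this bounds $G_{N,j}$ in $H^1$ of any fixed bounded interval. It also bounds $\int r^2|G_{N,j}|^2dr$. By Rellich's theorem, along a subsequence each $G_{N,j}$ converges to some $G_j$, in $L^2(\mathbb R)$ and weakly in $H^1_{\rm loc}$. Lower semicontinuity and the normalization of $g_N$ give
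$$
\sum_j\int\big(|G_j'|^2+\kappa_j^2r^2|G_j|^2\big)\,dr\le1=\sum_j\kappa_j\int|G_j|^2dr.
$$
After an integration by parts, this says $\sum_j\int|G_j'+\kappa_jrG_j|^2dr\le0$. Hence $G_j=c_je^{-\kappa_jr^2/2}$, and $c_j\neq0$ for some $j$. Fix such a $j$.

**Step 3: pairing with an approximate null function.** Choose a real cutoff $\chi$, supported in the interior of $I_j$ and equal to $1$ near $s_j$. On our period put
$$
v_N=N^{1/4}\chi\,e^{-N|\phi-\phi(s_j)|},
$$
and extend it by (3) to an element of the mode $(Nm,Nn)$. On $I_j$, the function $\phi-\phi(s_j)$ does not change sign. Its modulus is at least $\delta(s-s_j)^2/2$, and equals $\kappa_j(s-s_j)^2/2+O(|s-s_j|^3)$. Therefore
$$
\langle g_N,v_N\rangle\to c_j\kappa_j\int e^{-\kappa_jr^2}dr\ne0.
$$

In this mode the differential operator $P$ annihilates $e^{-N\phi}$, by (1). It also annihilates $e^{N\phi}$, because (4) is unchanged under $(m,n)\mapsto(-m,-n)$. So $Pv_N$ is supported on $\operatorname{supp}\chi'$, where it is exponentially small in $N$. Thus
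$$
\lambda_N\langle g_N,v_N\rangle=\langle g_N,Pv_N\rangle\to0.
$$
The negative numbers $\lambda_N$ therefore tend to $0$ along the subsequence, and infinitely many of them are distinct. ∎

## References

1. D. E. Barrett, *A remark on the global embedding problem for three-dimensional CR manifolds*, Proc. Amer. Math. Soc. **102** (1988), 888–892.
2. D. M. Burns, Jr., *Global behavior of some tangential Cauchy–Riemann equations*, in: Partial Differential Equations and Geometry (Park City, 1977), Dekker, 1979, 51–56.
3. S. Chanillo, H.-L. Chiu and P. Yang, *Embeddability for 3-dimensional Cauchy–Riemann manifolds and CR Yamabe invariants*, Duke Math. J. **161** (2012), 2909–2921.
4. G. M. Dall'Ara and D. N. Son, *An upper bound for the first positive eigenvalue of the Kohn Laplacian on Reinhardt real hypersurfaces*, Proc. Amer. Math. Soc. **151** (2023), 123–133.
5. P. T. Ho and Y. Takeuchi, *Non-embeddable torus and CR Paneitz operator*, arXiv:2606.24508 (2026).
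6. J. J. Kohn, *The range of the tangential Cauchy–Riemann operator*, Duke Math. J. **53** (1986), 525–545.
7. Y. Takeuchi, *Nonnegativity of the CR Paneitz operator for embeddable CR manifolds*, Duke Math. J. **169** (2020), 3417–3438.
8. Y. Takeuchi, *CR Paneitz operator on non-embeddable CR manifolds*, arXiv:2407.16185 (2024).
9. Y. Takeuchi, *Lower bounds for the critical CR GJMS operator*, arXiv:2609.26371 (2026).
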